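\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{runin}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\ $\blacksquare$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\calo}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\del}{\partial}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}

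\begin{document}

\begin{center}
{\Large\bf Vanishing theorems for hypercomplex manifolds\\[3mm]
with a global pseudoconvex hypersurface}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $(M,I,J,K)$ be a compact hypercomplex manifold of quaternionic
dimension $n\geq 2$, such that $(M,I)$ contains a strongly pseudoconvex
real hypersurface with connected complement. We show that $(M,I)$ has no
non-zero covariant holomorphic tensors, that $b_1(M)=1$, and we determine
all Hodge numbers of $(M,I)$. This extends Verbitsky's vanishing theorem
for locally conformally hyperk\"ahler manifolds to a setting where no
metric is given. It applies whenever $(M,I)$ is Vaisman, or locally
conformally K\"ahler with potential. The manifold turns out to be a
quotient of a cone over a Fano orbifold whose cohomology is of type
$(p,p)$. The result fails if the Levi form has one zero eigenvalue.
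\end{abstract}

{\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $M$ be a compact locally conformally hyperk\"ahler (LCHK) manifold,
not hyperk\"ahler. M.~Verbitsky \cite[Theorem 1.1]{V1} proved that $M$
has no holomorphic forms of positive degree, that $H^i(\calo_M)=0$ for
$i>1$, and that $\dim H^1(\calo_M)=b_1(M)=1$. Alexandrov and Ivanov
\cite{AI} obtained these conclusions for locally conformally K\"ahler
(LCK) manifolds whose Weyl connection has non-negative Ricci curvature.
Both proofs start from a metric with known Ricci curvature. We show that
on a hypercomplex manifold the metric can be replaced by a single real
hypersurface.

\subsection{Global pseudoconvex hypersurfaces: definition and examples}

All manifolds are connected. A {\bf hypercomplex manifold} carries three
integrable complex structures with $IJ=-JI=K$. The structures $aI+bJ+cK$,
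$a^2+b^2+c^2=1$, are called {\bf induced}. They are parallel for a unique
torsion-free connection, the Obata connection. Complex-analytic notions
refer to $I$ unless we say otherwise.

\begin{definition}
Let $M$ be a compact complex manifold. A compact connected real
hypersurface $\Sigma\subset M$ is a {\bf global strongly pseudoconvex
hypersurface} if $M\setminus\Sigma$ is connected, and $\Sigma$ is a
regular level set of a strictly plurisubharmonic function defined near
$\Sigma$.
\end{definition}

This notion is due to Ma.~Kato \cite{Ka}. A compact complex manifold is
{\bf LCK with potential} if it has a closed real 1-form $\theta$ such that
$e^\psi$ is strictly plurisubharmonic for each local primitive $\psi$ of
$\theta$. Non-K\"ahler Vaisman manifolds, and in particular
non-hyperk\"ahler LCHK manifolds, are of this kind
\cite[Proposition 4.4]{V1}.

\begin{claim}\label{potential}
A compact LCK manifold with potential contains a global strongly
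pseudoconvex hypersurface.
\end{claim}

\begin{pf}
The condition on $\theta$ is open, so we may assume that $[\theta]$ is
rational. It is non-zero by the maximum principle. Then $\psi$ is a map
from $M$ to a circle, and its regular fibers are strongly pseudoconvex
and not homologous to zero. Some component of such a fiber does not
separate $M$.
\end{pf}

Many hypercomplex manifolds contain such a hypersurface without being
LCHK. Take $(\HH^n\setminus0)/\langle A\rangle$ for any contraction
$A\in GL(n,\HH)$. It is LCK with potential \cite{OV2}. Its Obata holonomy
is generated by $A$, so it is LCHK only if $A$ preserves a conformal
structure. Also, strong pseudoconvexity is an open condition, so every
small hypercomplex deformation of these manifolds, or of a
non-hyperk\"ahler LCHK manifold, is again an example.

\subsection{The vanishing theorem}

\begin{theorem}\label{main}
Let $M$ be a compact hypercomplex manifold, $\dim_\HH M=n\geq2$. Assume
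that $(M,I)$ contains a global strongly pseudoconvex hypersurface. Then
\begin{description}
\item[(i)] $H^0(M,(\Omega^1_M)^{\otimes k})=0$ for all $k\geq1$.
\item[(ii)] For $0\leq p<n$ the Hodge numbers
$h^{p,q}=\dim H^q(M,\Omega^p_M)$ satisfy
\[
h^{p,p}=h^{p,p+1}=h^{2n-p,2n-p}=h^{2n-p,2n-p-1}=b_{2p}(M)=b_{2p+1}(M),
\]
and all other Hodge numbers vanish. In particular $H^i(\calo_M)=0$ for
$i>1$, $\dim H^1(\calo_M)=1$, and $b_{2n}(M)=0$.
\item[(iii)] The group $\pi_1(M)$ maps onto $\Z$ with finite kernel. In
particular $b_1(M)=1$.
\end{description}
\end{theorem}

\begin{pf}
See Section \ref{sec-final}.
\end{pf}

The case $n=1$ is left out because all compact hypercomplex 4-manifolds
are LCHK \cite{Bo}. By Claim \ref{potential}, Theorem \ref{main} applies
as soon as $(M,I)$ has a Vaisman metric or an LCK metric with potential.
This metric need not be related to $J$ and $K$, and nothing is assumed
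about its curvature.

For LCHK manifolds, (ii) is essentially known. It can be assembled from
Tsukada's description of the Dolbeault cohomology of Vaisman manifolds
\cite{Ts} and the vanishing theorems of Salamon \cite{Sa} and
Galicki--Salamon \cite{GS}; see also \cite{OP}. Those vanishing theorems
use a holomorphic contact form or a 3-Sasakian metric. We are given
neither, and we use the twistor family instead.

\subsection{The structure theorem}

By a {\bf linear contraction} we mean an invertible linear map with all
eigenvalues of modulus less than 1.

\begin{definition}
Let $V\subset\C^m$ be a normal irreducible closed analytic subvariety
which spans $\C^m$, is smooth outside $0$, and is invariant under a linear
contraction $\gamma$. The compact manifold
$(V\setminus0)/\langle\gamma\rangle$ is called a {\bf cone quotient}.
\end{definition}

Such a $V$ is an affine cone over a projective orbifold $P$
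(Subsection \ref{sub-cone}). The next theorem takes the place of the
description of LCHK manifolds by 3-Sasakian cones
\cite[Theorem 11.6]{V1}.

\begin{theorem}\label{structure}
For a compact hypercomplex manifold $M$ with $\dim_\HH M\geq2$, the
following are equivalent.
\begin{description}
\item[(a)] $(M,I)$ contains a global strongly pseudoconvex hypersurface.
\item[(b)] $(M,I)$ is LCK with potential.
\item[(c)] $(M,I)$ is a cone quotient whose base $P$ is a Fano orbifold
with $H^{p,q}(P)=0$ for $p\neq q$.
\end{description}
If these conditions hold for $I$, they hold for all but finitely many
induced complex structures.
\end{theorem}

\begin{pf}
See Section \ref{sec-final}.
\end{pf}

This is a non-K\"ahler counterpart of another theorem of Verbitsky
\cite{V3}: if $M$ is compact hypercomplex and $(M,I)$ is K\"ahler, then
$(M,I)$ is holomorphically symplectic.

The proof has three steps. The first (Section \ref{sec-shell}) uses only
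the vanishing of the first Chern class.

\begin{theorem}\label{shell}
Let $M$ be a compact complex manifold of dimension at least 3, with
$c_1(M)=0$ in $H^2(M,\R)$. If $M$ contains a global strongly pseudoconvex
hypersurface, then $M$ is a cone quotient.
\end{theorem}

In the second step (Section \ref{sec-fano}) an integral identity shows
that $P$ is Fano. In the third (Section \ref{sec-twistor}) we join the
cone to its complex conjugate by an algebraic family contained in the
twistor space, and deduce that its Hodge filtration is real.

\subsection{The limits of the result}

The assumption on the Levi form is sharp. For every $n\geq2$, Theorem
\ref{main} becomes false if one allows a semipositive Levi form with one
zero eigenvalue (see the Appendix).

One would also like to have Theorem \ref{main} whenever $(M,I)$ is LCK and
not K\"ahler. We do not prove this. We check in the Appendix that the
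standard constructions of LCK manifolds without potential give no
counterexample. We also do not know whether the finite exceptional set in
Theorem \ref{structure} can be non-empty.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pseudoconvex hypersurfaces in manifolds with $c_1=0$}
\label{sec-shell}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This Section contains the proof of Theorem \ref{shell}. We fix $M$ as in
that theorem, with the hypersurface $\Sigma=\{\phi=0\}$, where $\phi$ is
strictly plurisubharmonic.

\subsection{The contracting germ}

The following construction goes back to Kato \cite{Ka}; see also
\cite{FFR}, where such germs on surfaces are studied by means of
valuations.

Cutting $M$ along $\Sigma$ gives a compact connected manifold $W$. It has
an outer boundary, near which $\phi\leq0$, and an inner boundary, near
which $\phi\geq0$. The associated infinite cyclic covering is
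$\tilde M=\bigcup_{k\in\Z}\gamma^kW$, where $\gamma W$ is attached to the
inner boundary of $W$.

Since $\dim_\C M\geq3$, the theorem of Rossi and Andreotti--Siu
\cite{Ro,AS} completes a collar of $\Sigma$, on the side $\phi<0$, to a
normal Stein space with finitely many singular points. Let $S$ be the
relatively compact Stein domain bounded by $\Sigma$ in this space. Attach
$\bar S$ to the inner boundary of $W\cup\dots\cup\gamma^{k-1}W$, and let
$S_k$ be the interior of the result. Thus $S=S_0$ is open in $S_k$ and
contains all its singular points, and $S_k\setminus\bar S$ is an open
subset of $\tilde M$.

The space $S_1$ is strongly pseudoconvex. Its Remmert reduction is a
normal Stein space with the same boundary collar as $S$. By the Hartogs
theorem the two have the same algebra of holomorphic functions, hence are
isomorphic. We get a proper modification $\pi\colon S_1\to S$ which
identifies the boundary collars. Put
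\[ f:=\pi|_{\bar S}\colon \bar S\to S. \]
Extending $\pi$ by the identity on the outer $k$ copies of $W$ gives maps
$S_{k+1}\to S_k$. Each composition $S_{k+j}\to S_k$ is a proper
modification with connected fibers, is an isomorphism outside a finite
subset of $S_k$, and equals $f^j$ on $\bar S$. We write $\pi_k$ for the map
$S_k\to S$. The restrictions of the $\pi_k$ to $S_k\setminus\bar S$ agree,
and define a holomorphic map
\[
\pi_\infty\colon\ \bigcup_k(S_k\setminus\bar S)\to S,\qquad
\pi_\infty\circ\gamma=f\circ \pi_\infty .
\]

\begin{lemma}\label{contraction}
There is $\kappa<1$ such that $\diam g(f(\bar S))\leq\kappa\diam g(S)$ for
all bounded holomorphic functions $g$ on $S$. The compact sets
$f^k(\bar S)$ decrease to a single point $o$.
\end{lemma}

\begin{pf}
Otherwise Montel's theorem gives a non-constant $g$ with
$\diam g(f(\bar S))=\diam g(S)$. This is impossible, because $g(S)$ is open
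and $g(f(\bar S))$ is a compact subset of it. The second assertion follows,
since bounded holomorphic functions separate the points of $S$.
\end{pf}

\begin{lemma}\label{c1}
The smooth locus of each $S_k$ has zero real first Chern class.
\end{lemma}

\begin{pf}
Let $B$ be a small closed neighbourhood of $o$ which is a cone over the
link of $o$, and choose $j$ with $f^j(\bar S)\subset B$. The map
$S_{k+j}\to S_k$ identifies the complement of a finite set in
$S_k\setminus B$ with an open subset of $\tilde M$, where $c_1=0$. Now
$S_k\setminus B$ is homotopy equivalent to $S_k\setminus o$, and removing
finitely many smooth points is injective on $H^2$.
\end{pf}

\subsection{Discrepancies}

We do not know in advance that the canonical divisor of $S$ is
$\mathbb Q$-Cartier, so we define discrepancies numerically, as in
\cite{BFF}. A {\bf model} is a proper modification $Y\to S$, with $Y$
smooth, which is an isomorphism outside a finite subset of $S$. A
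{\bf divisor over $S$} is a compact prime divisor $E$ in a model,
identified with its strict transforms in higher models. It has a center on
each $S_k$.

Let $Y$ be a model and $E_i$ its compact prime divisors. By Lemma
\ref{c1}, $c_1(K_Y)$ vanishes outside the exceptional set. Hence
\[ c_1(K_Y)=\sum a(E_i)[E_i]\quad\text{in }H^2(Y,\R). \]
The coefficients are unique: by the negativity lemma
\cite[Lemma 3.39]{KM}, an exceptional divisor of degree zero on all
contracted curves is zero. Comparing $Y$ with a higher model, we see that
$a(E)$ is well defined for each divisor $E$ over $S$, and that
\begin{equation}\label{discr}
a(E)=a_Y(E)+\sum a(E_i)\ord_E(E_i).
\end{equation}
Here $a_Y(E)\geq0$ is the order along $E$ of the Jacobian of the map to $Y$.

\begin{lemma}\label{crepant}
Let $E$ be a divisor over $S$.
\begin{description}
\item[(i)] If the center of $E$ on $S_k$ is not a singular point, then
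$a(E)\geq0$. If this center is a divisor, then $a(E)=0$.
\item[(ii)] If $E$ has center $o$ on $S$, then for each $k$ there is a
divisor $E^{(k)}$ with center $o$ such that $a(E^{(k)})=a(E)$ and
$\ord_{E^{(k)}}g=\ord_E(g\circ f^k)$ for all $g\in\calo_{S,o}$.
\end{description}
\end{lemma}

\begin{pf}
(i) Let $Y\to S_k$ be a resolution which is an isomorphism over the smooth
locus. It is a model via $\pi_k$. By Lemma \ref{c1} and uniqueness,
$a(E_i)=0$ unless $E_i$ lies over a singular point of $S_k$. Now apply
\eqref{discr}.

(ii) Let $Y$ be a model containing $E$. Attaching $k$ copies of $W$ to it
gives a modification $Y'\to S_k$, which is a model via $\pi_k$. Let
$E^{(k)}$ be $E$, regarded as a divisor in $Y'$. By Lemma \ref{c1},
$c_1(K_{Y'})$ is a combination of the compact divisors of $Y\subset Y'$.
Restricting to $Y$, we see that the coefficients are those of $c_1(K_Y)$.
\end{pf}

\subsection{Invertibility of the germ}

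\begin{proposition}\label{invertible}
The map $f$ is biholomorphic near $o$.
\end{proposition}

\begin{pf}
Suppose not, and let $\m\subset\calo_{S,o}$ be the maximal ideal. Then
$f^*$ is not invertible on $\m/\m^2$; otherwise it would be a surjective
endomorphism of the Noetherian ring $\calo_{S,o}$, hence an automorphism.
The generalized kernel of $f^*$ on $\m/\m^j$ maps onto its generalized
kernel on $\m/\m^2$. So for each $j\geq2$ there is a germ
\begin{equation}\label{gj}
g_j\in\m\setminus\m^2\quad\text{with}\quad g_j\circ f^k\in\m^j
\ \text{ for all large }k .
\end{equation}
We shall contradict Izumi's theorem \cite{Iz}, by which $\ord_E$ is bounded
on $\m\setminus\m^2$ for each divisor $E$ with center $o$.

{\bf Case 1:} some divisor $E$ with center $o$ has $a(E)<0$. By Lemma
\ref{crepant} (i), its center on $S_k$ is a point $x_k\in S$. Since
$x_k=f^l(x_{k+l})$ for all $l$, we have $x_k=o$. Near this point
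$g_j\circ\pi_k=g_j\circ f^k$. Therefore \eqref{gj} gives $\ord_Eg_j\geq j$
for all $j$, a contradiction.

{\bf Case 2:} $a(E)\geq0$ for all $E$ with center $o$. Fix a model
$\tau\colon Y\to S$ such that $\tau^{-1}(o)$ is a union of smooth
projective divisors $E_i$. There is a constant $C$ with
\begin{equation}\label{mult}
\mult_y(g\circ\tau)\leq C\quad\text{for all }g\in\m\setminus\m^2,\
y\in\tau^{-1}(o).
\end{equation}
Indeed, write the divisor of $g\circ\tau$ as $\sum m_iE_i+D$, where $D$
contains no $E_i$. The $m_i$ are bounded by Izumi's theorem. The effective
divisor $D|_{E_i}$ is linearly equivalent to $-\sum_l m_lE_l|_{E_i}$, so its
degree, and hence its multiplicities, are bounded. Finally
$\mult_yD\leq\mult_y(D|_{E_i})$ for $y\in E_i$.

On a smooth variety the log canonical threshold of a function is at least
the inverse of its multiplicity \cite[Lemma 8.10]{Ko}. By \eqref{mult},
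this means that $\ord_{E'}g\leq C(a_Y(E')+1)$ for all $E'$ with center $o$
and all $g\in\m\setminus\m^2$. By \eqref{discr} and the assumption of this
case, $a_Y(E')\leq a(E')$. Fix $E$ with center $o$ and take $E'=E^{(k)}$ with
$k$ large. Lemma \ref{crepant} (ii) gives
\[ j\leq\ord_E(g_j\circ f^k)=\ord_{E^{(k)}}g_j\leq C(a(E)+1), \]
which is false for large $j$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{shell}]
The fiber $\pi_k^{-1}(o)$ is connected, and $o$ is isolated in it by
Proposition \ref{invertible}. So this fiber is $\{o\}$, and $\pi_\infty$
omits the value $o$.

Let $x\neq o$ be a smooth point of $S$, and let $k$ be so large that
$x\notin f^k(\bar S)$. Then $\pi_k^{-1}(x)$ lies in the manifold
$S_k\setminus\bar S$. If $\pi_k$ were not an isomorphism over $x$, its
Jacobian would vanish on a divisor $E\subset\pi_k^{-1}(x)$. Then $a(E)>0$,
by \eqref{discr} for a model which is an isomorphism over $x$. This
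contradicts Lemma \ref{crepant} (i). Hence $\pi_\infty$ is biholomorphic
over a punctured neighbourhood of $o$. By Lemma \ref{contraction}, the
preimage of this neighbourhood contains $\gamma^kW$ for all large $k$.

It remains to linearize $f$, which we do as in \cite{OV1}. Consider the
Banach space of bounded holomorphic functions on $S$ vanishing at $o$. It
maps onto $\m/\m^2$. The operator $f^*$ is compact on it, with spectral
radius less than 1 (Lemma \ref{contraction}). The eigenvalues of $f^*$ on
$\m/\m^2$ are non-zero. By the Riesz--Schauder theorem, the sum of the
corresponding generalized eigenspaces is finite-dimensional and maps onto
$\m/\m^2$. A basis of this sum gives a map $\Theta\colon S\to\C^m$ which is an
embedding near $o$, with $\Theta\circ f=A\Theta$ for a linear contraction $A$.

Extend $\Theta\circ\pi_\infty$ to $\tilde M$ by equivariance. Any two points
can be moved close to $o$ by a power of $\gamma$, so we obtain an injective
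immersion $\tilde M\to\C^m\setminus0$. It is proper because $M$ is compact.
The union $V$ of its image with $0$ is isomorphic near $0$ to the normal
germ $(S,o)$, and $M=(V\setminus0)/\langle A\rangle$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology of cone quotients}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here $M=\tilde M/\langle\gamma\rangle$, $\tilde M=V\setminus0$, is any cone
quotient of dimension $N\geq2$. The material is largely standard; compare
\cite{OV1,Mo} for the first Subsection and \cite{Ma,Ts} for the second.

\subsection{The base orbifold}\label{sub-cone}

Let $G\subset GL(m,\C)$ be the Zariski closure of $\langle\gamma\rangle$. It
is commutative, and contains the Zariski closure $G_s$ of the group
generated by the semisimple part
$\gamma_s=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$. The positive
vector $(-\log|\lambda_i|)$ is orthogonal to all $k\in\Z^m$ with
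$\prod\lambda_i^{k_i}=1$. So there is also a primitive positive integer
vector $(w_i)$ with this property. It defines a subgroup
\[
\rho\colon\C^*\to G_s,\qquad
\rho(t)=\operatorname{diag}(t^{w_1},\dots,t^{w_m}).
\]
The image of the ideal of the germ $(V,0)$ in each space of finite jets is
$\gamma$-invariant, hence $G$-invariant. By Krull's theorem this ideal is
$G$-invariant, and it is generated by weighted homogeneous polynomials.
Since $\gamma$ is a contraction, $V$ is a $G$-invariant affine variety.

The quotient $P=\tilde M/\rho(\C^*)$ is a projective orbifold of dimension
$N-1$, which we call the {\bf base}. Functions of weight $w$ are sections of
$\calo_P(w)$, and the orbifold line bundle $\calo_P(1)$ is positive. Thus
there is a function $r>0$ on $\tilde M$ with $r\circ\rho(t)=|t|r$, such that
$\sqrt{-1}\,\del\bar\del\log r$ is the pullback of a K\"ahler form $\omega_P$
on $P$. Forms and Chern classes on $P$ are taken in the orbifold sense. The
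Hodge decomposition, the hard Lefschetz theorem and the Kodaira vanishing
theorem hold on $P$, and this Hodge structure agrees with Deligne's
\cite{Ba,St}.

Let $\ell$ be the multiplication by $[\omega_P]$. The Gysin sequence and the
hard Lefschetz theorem give
\begin{equation}\label{gysin}
H^k(\tilde M,\C)=H^k(P,\C)/\ell H^{k-2}(P,\C)\qquad\text{for }k\leq N-1 .
\end{equation}

\subsection{The weight decomposition}

Let $B$ be $\calo$, or a tensor or exterior power of $\Omega^1$. Its
holomorphic sections of weight $w$ on $\tilde M$ form a coherent sheaf $B_w$
on $P$. By GAGA, $H^q(P,B_w)$ is a finite-dimensional algebraic
representation of $G$, on which $\rho(t)$ acts as $t^w$. For
$\lambda\in\C^*$, let $L_\lambda$ be the flat line bundle on $M$ whose
sections are the functions $g$ on $\tilde M$ with $\gamma^*g=\lambda g$. The
circle $\rho(S^1)$ acts on $M$ and on $L_\lambda$, so
$H^q(M,B\otimes L_\lambda)$ is a sum of weight spaces.

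\begin{proposition}\label{weights}
For each $w$ there is an exact sequence
\begin{multline*}
\dots\to H^q(M,B\otimes L_\lambda)_w\to H^q(P,B_w)
\xrightarrow{\gamma^*-\lambda}H^q(P,B_w)\\
\to H^{q+1}(M,B\otimes L_\lambda)_w\to\dots
\end{multline*}
Moreover, $H^q(M,B)_w=0$ for $w\neq0$.
\end{proposition}

\begin{pf}
The operator $\gamma^*-\lambda$ is surjective on the Dolbeault complex of $B$
on $\tilde M$, because $\Z$ acts freely and properly. Its kernel is the
Dolbeault complex of $B\otimes L_\lambda$ on $M$. Passing to the weight $w$
part for the circle action is exact. Small Stein open subsets of $P$ have
Stein preimages in $\tilde M$, so the forms of weight $w$ give a fine
resolution of $B_w$. This yields the sequence.

If $\gamma^*$ has the eigenvalue 1 on $H^q(P,B_w)$, then $\gamma_s$ fixes a
non-zero vector. This vector is fixed by $G_s\supset\rho(\C^*)$, so $w=0$.
\end{pf}

Let $\xi$ be the holomorphic vector field generating $\rho$. Contraction with
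$\xi$ gives an exact sequence
\begin{equation}\label{euler}
0\to\Omega^p_P\to(\Omega^p)_0\to\Omega^{p-1}_P\to0 .
\end{equation}
It is split smoothly by a multiple of $\del\log r$. Hence its connecting map
is a non-zero multiple of $\ell\colon H^{p-1,q}(P)\to H^{p,q+1}(P)$.

By normality $H^0(P,\calo_P(w))=\C[V]_w$. The eigenvalues of $\gamma^*$ on this
space are monomials of weight $w$ in the $\lambda_i$. Their moduli are at most
$\kappa^w$, for some $\kappa<1$ independent of $w$. Decomposing a function by
weights, we obtain the following.

\begin{claim}\label{finite}
The eigenvalues of $\gamma^*$ on $\calo(\tilde M)$ form a closed discrete subset
of $\C^*$. If all roots of a polynomial $Q$ have modulus at least
$\delta>0$, then $\ker Q(\gamma^*)\subset\bigoplus_{\kappa^w\geq\delta}\C[V]_w$.
$\blacksquare$
\end{claim}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hypercomplex cone quotients and Fano orbifolds}
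\label{sec-fano}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{An integral identity}

Let $M$ be hypercomplex, $\dim_\HH M=n$. Extend $J$ multiplicatively to complex
forms. The operator $\del_J=J^{-1}\bar\del J$ anticommutes with $\del$
\cite{V2}. For a $(1,0)$-form $\beta$, put $\beta^\dagger=J^{-1}\bar\beta$. This
is an antilinear operation on $\Lambda^{1,0}$ with square $-1$, so it makes
$\Lambda^{1,0}$ a quaternionic vector bundle.

A quaternionic matrix has non-negative complex determinant. Therefore all
products
$\beta_1\wedge\beta_1^\dagger\wedge\dots\wedge\beta_n\wedge\beta_n^\dagger$ lie
on one ray in $\Lambda^{2n,0}$, and such a product is non-zero exactly when
the $\beta_i$ form a quaternionic basis. We call the non-zero elements of this
ray {\bf positive}. A positive section trivializes the canonical bundle
smoothly, so
\begin{equation}\label{c1zero}
c_1(M,I)=0 .
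\end{equation}
For holomorphic coordinates $z_j$ we have
$\del(dz_j^\dagger)=\del\del_J\bar z_j=-\del_J\del\bar z_j=0$. Hence
$\del\del_Ju=\sum u_{i\bar j}\,dz_i\wedge dz_j^\dagger$ for any function $u$. In
particular, for real $u$ and real $c_k$,
\begin{equation}\label{hessian}
\del\bar\del u=\sum c_k\,\beta_k\wedge\bar\beta_k\quad\text{implies}\quad
\del\del_Ju=\sum c_k\,\beta_k\wedge\beta_k^\dagger .
\end{equation}

\begin{proposition}\label{obstruction}
Let $M$ be a compact hypercomplex manifold. Let $\theta$ be a closed real
1-form with local primitives $\psi$, such that $\sqrt{-1}\,\del\bar\del\psi$ is
semipositive with at most one zero eigenvalue at each point. Then $M$ has no
volume form whose densities in holomorphic coordinates have plurisubharmonic
logarithms.
\end{proposition}

The form $\Omega$ used in the proof is an HKT form, obtained by the averaging
of \cite{V3}. On LCHK manifolds it appears in \cite{OPS}. The integration by
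parts is the one behind the known sign restriction on the Chern--Ricci form
of an HKT manifold; see \cite{FG}.

\medskip

\begin{pf}
The form $\del_J\psi$ is globally defined. Put $\Omega=\del\del_J\psi$. By
\eqref{hessian}, $\Omega=\sum\beta_k\wedge\beta_k^\dagger$ at each point, where
the $\beta_k$ span a subspace of complex codimension at most 1. A proper
quaternionic subspace has complex codimension at least 2, so the $\beta_k$ span
$\Lambda^{1,0}$ over $\HH$. Therefore $\Omega^n$ is positive, and
$\beta\wedge\beta^\dagger\wedge\Omega^{n-1}$ is positive for all $\beta\neq0$.

Suppose that a volume form as in the statement exists, and write it as
$\Phi\wedge\bar\Phi$ with $\Phi$ a positive $(2n,0)$-form. Locally
$\bar\Phi=e^h\,d\bar z_1\wedge\dots\wedge d\bar z_{2n}$, where
$u=\operatorname{Re}h$ is plurisubharmonic. Then
$\del\bar\Phi=\alpha\wedge\bar\Phi$, where $\alpha=\del h$ is a global form and
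$\alpha^\dagger=\del_J\bar h$. Since $\del\Omega=0$,
\[
d(\alpha^\dagger\wedge\Omega^{n-1}\wedge\bar\Phi)
=(\del\del_J\bar h+\alpha\wedge\alpha^\dagger)\wedge\Omega^{n-1}\wedge\bar\Phi .
\]
By \eqref{hessian}, $\del\del_Jv\wedge\Omega^{n-1}\wedge\bar\Phi$ is real for
real $v$, and non-negative for plurisubharmonic $v$. Taking the real part and
integrating, we get
\[
\int_M(\del\del_Ju+\alpha\wedge\alpha^\dagger)\wedge\Omega^{n-1}\wedge\bar\Phi=0 .
\]
Both terms are non-negative, so $\alpha=0$. But then the volume form
$\Omega^n\wedge\bar\Phi=d(\del_J\psi\wedge\Omega^{n-1}\wedge\bar\Phi)$ is exact,
which is impossible.
\end{pf}

\subsection{The sign of the canonical class}

\begin{theorem}\label{fano}
Let $M$ be a hypercomplex manifold such that $(M,I)$ is a cone quotient. Then
the base $P$ is Fano. More precisely, $c_1(P)=a[\omega_P]$ with $a>0$.
\end{theorem}

\begin{pf}
The canonical bundle of $\tilde M$ is the pullback of that of $P$. By
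\eqref{c1zero} and the Gysin sequence, $c_1(P)=a[\omega_P]$ for some real $a$.
Suppose that $a\leq0$. By the orbifold Calabi--Yau theorem \cite{EK}, every
real $(1,1)$-form representing $2\pi c_1(P)$ is the Ricci form of a K\"ahler
metric. So $P$ has a K\"ahler form $\omega_1$ with non-positive Ricci curvature.

We first show that a power of $\gamma$ lies in $\rho(\C^*)$; compare
\cite{Is} for the Vaisman case. By Bochner's formula, holomorphic vector
fields on $P$ are parallel for $\omega_1$. The identity component $G^0$ has a
fixed point on $P$, by Borel's theorem. So the vector fields which it induces
on $P$ vanish identically. On $\tilde M$ they are multiples of $\xi$ by
holomorphic functions on $P$, that is, by constants. Hence $G^0=\rho(\C^*)$,
and $\gamma^k\in\rho(\C^*)$ for some $k>0$.

Now $\theta=d\log r$ and the volume form
$\sqrt{-1}\,\del\log r\wedge\bar\del\log r\wedge\omega_1^{N-1}$ descend to the
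compact hypercomplex manifold $\tilde M/\langle\gamma^k\rangle$. In holomorphic
coordinates with $\xi=\del/\del z_1$, the density of this volume form is a
constant multiple of the density of $\omega_1^{N-1}$. Its logarithm is
plurisubharmonic, because the Ricci curvature is non-positive. This
contradicts Proposition \ref{obstruction}.
\end{pf}

By the Kodaira vanishing theorem, Theorem \ref{fano} gives
$H^q(P,\calo_P(w))=0$ for $0<q<N-1$ and all $w$. If $N=2n\geq4$, this covers
$q=1$ and $q=2$. Then Proposition \ref{weights} gives
\begin{equation}\label{h2}
H^2(M,L_\lambda)=0,\qquad\dim H^1(M,L_\lambda)=\dim H^0(M,L_\lambda)
\end{equation}
for all $\lambda\in\C^*$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The twistor family}
\label{sec-twistor}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this Section $M$ is hypercomplex, $N=2n\geq4$, and $(M,I)$ is a
cone quotient. We identify the sphere of induced complex structures with
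$\C P^1$, and write $M_\zeta$, $\tilde M_\zeta$ for $M$, $\tilde M$ with the
complex structure $\zeta$. The {\bf twistor space} $Z=M\times\C P^1$ is a
complex manifold, and the projection $\sigma\colon Z\to\C P^1$ is holomorphic
with fibers $M_\zeta$ \cite{Kal}. The map $\gamma$ acts holomorphically on its
covering $\tilde Z=\tilde M\times\C P^1$.

\subsection{The eigenvalues of $\gamma$ do not move}

\begin{lemma}\label{bound}
If $H^0(M_\zeta,L_\lambda)\neq0$ for some $\zeta$, then $|\lambda|\leq1$.
\end{lemma}

\begin{pf}
Fix a quaternionic Hermitian metric on $M$, and let $\Delta u$ be the trace of
$\nabla du$, where $\nabla$ is the Obata connection. Since $\nabla$ is
torsion-free and preserves each induced complex structure, the elliptic
operator $\Delta$ annihilates the functions which are pluriharmonic for any
one of them.

Let $g\neq0$ be $\zeta$-holomorphic, with $\gamma^*g=\lambda g$ and
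$|\lambda|>1$. Let $z$ be a linear function on $\C^m$ which is an eigenvector
of $\gamma^*$. For a suitable $c>0$, the function $v=|g||z|^c$ is
$\gamma$-invariant. It is not identically zero, so it has a positive maximum
on $M$. We have $\Delta\log v=0$ wherever $v>0$, so $v$ is constant by the
strong maximum principle. However, $z$ has zeros on $V\setminus0$, because
$\dim V\geq2$.
\end{pf}

\begin{proposition}\label{constant}
Let $\lambda_0\in\C^*$. For all large $k$, the kernel of
$(\gamma^*-\lambda_0)^k$ on $\calo(\tilde M_\zeta)$ has the same dimension for
all $\zeta$ near $I$.
\end{proposition}

\begin{pf}
The $L_\lambda$ form a holomorphic line bundle $\mathcal L$ on $Z\times\C^*$,
which is proper and smooth over $\C P^1\times\C^*$. By semicontinuity, the set
\[ T=\{(\zeta,\lambda)\mid H^0(M_\zeta,L_\lambda)\neq0\} \]
is closed analytic. Its projection to $\C^*$ is proper, so each irreducible
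component of $T$ maps either to a point or onto $\C^*$. Lemma \ref{bound}
excludes the second possibility. Thus $T\subset\{\lambda=\lambda_0\}$ near
$(I,\lambda_0)$.

By Grauert's theorem \cite[Chapter III]{BS}, near $(I,\lambda_0)$ there is a
complex of free modules of finite rank which computes the cohomology of
$\mathcal L$ after any base change. We choose it minimal, so that its ranks
are $\dim H^q(M_I,L_{\lambda_0})$. By \eqref{h2}, its differential from degree
0 to degree 1 is a square matrix $D(\zeta,\lambda)$. The zero set of $\det D$
is $T$. Hence $\det D$ is $(\lambda-\lambda_0)^e$ times a unit, for some
$e\geq0$. By the theory of elementary divisors, for fixed $\zeta$ and
$k\geq e$ the kernel of $D(\zeta,\cdot)$ modulo $(\lambda-\lambda_0)^k$ has
dimension $e$.

This kernel is the space of sums $g=\sum_{i<k}g_i(\lambda-\lambda_0)^i$, with
$g_i\in\calo(\tilde M_\zeta)$, such that $\gamma^*g\equiv\lambda g$. The
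equation reads $(\gamma^*-\lambda_0)g_i=g_{i-1}$, with $g_{-1}=0$. So
$g\mapsto g_{k-1}$ identifies this space with $\ker(\gamma^*-\lambda_0)^k$.
\end{pf}

\subsection{Algebraic structure on the twistor family}

For a polynomial $Q$ with $Q(0)\neq0$, let $F_Q(\zeta)$ be the kernel of
$Q(\gamma^*)$ on $\calo(\tilde M_\zeta)$. It is the space of holomorphic
sections over $M_\zeta$ of a flat bundle, whose monodromy is the companion
matrix of $Q$. The direct image of this flat bundle under $\sigma$ is coherent
and torsion-free, so it is a vector bundle $\F_Q$ on $\C P^1$. By Grauert's
theorem, $\operatorname{rk}\F_Q\leq\dim F_Q(\zeta)$, with equality outside a
finite set. Where equality holds, the fiber of $\F_Q$ is $F_Q(\zeta)$.

\begin{theorem}\label{algebraic}
There is a Zariski open set $U\subset\C P^1$, containing $I$ and $-I$, with the
following properties.
\begin{description}
\item[(i)] $\tilde Z|_U$ is biholomorphic over $U$ to a smooth quasi-projective
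variety $Y$. As algebraic varieties, the fibers $Y_I$ and $Y_{-I}$ are
$V\setminus0$ and its complex conjugate.
\item[(ii)] For $\zeta\in U$, the manifold $M_\zeta$ embeds into a linear Hopf
manifold.
\end{description}
\end{theorem}

\begin{pf}
{\bf Step 1.} Let $Q=\prod(x-\lambda)^k$, where $\lambda$ runs over the
$\lambda_i$ and their conjugates, and $k$ is large. Write $\F=\F_Q$. By
Proposition \ref{constant}, $\dim F_Q(I)=\operatorname{rk}\F$. Since $Q$ is
real, $F_Q(-I)=\bar{F_Q(I)}$. So these two spaces are the fibers of $\F$ at
$\pm I$. Evaluation of functions defines a holomorphic map over $\C P^1$,
\[
\Psi\colon\tilde Z\to\operatorname{Tot}(\F^*),\qquad\Psi\circ\gamma=A\circ\Psi,
\]
where $A$, the transpose of $\gamma^*$, is a linear contraction on each fiber.
The space $F_Q(I)$ contains the coordinates of $\C^m$, and consists of regular
functions on $V$ (Claim \ref{finite}). So $\Psi$ restricts over $I$ to an
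algebraic embedding of $V\setminus0$, and over $-I$ to the conjugate embedding.

The points where $\Psi$ vanishes or is not an immersion form a
$\gamma$-invariant analytic set, which descends to the compact manifold $Z$.
Its image in $\C P^1$ is analytic and misses $\pm I$, so it is finite. Let $U$
be the complement of this image, and let $X$ be the complement of the zero
section in $\operatorname{Tot}(\F^*|_U)$. The group $\langle A\rangle$ acts
freely and properly on $X$, and $\sigma$ is proper. Hence
$\Psi\colon\tilde Z|_U\to X$ is a proper immersion. Its image $Y$ is an
irreducible closed analytic subset of dimension $N+1$.

The induced map $M_\zeta\to X_\zeta/\langle A\rangle$ is an embedding for
$\zeta=\pm I$, hence for nearby $\zeta$. So $\Psi$ is an embedding over a
neighbourhood of $\pm I$.

{\bf Step 2.} We show that $Y$ is algebraic. Multiplication of functions maps
$\bigoplus_{j\leq e}\operatorname{Sym}^j\F$ to $\F_{Q_e}$, for a polynomial
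$Q_e$ whose roots are the products of at most $e$ roots of $Q$. These products
have modulus at least $\delta^e$, with $\delta>0$ fixed. By Claim \ref{finite},
\[
\operatorname{rk}\F_{Q_e}\leq\dim F_{Q_e}(I)\leq
\sum_{\kappa^w\geq\delta^e}\dim\C[V]_w=O(e^N).
\]
The kernel of the multiplication map is algebraic, by GAGA on $\C P^1$, and
consists of fiberwise polynomials vanishing on $Y$. Let $Y'$ be the Zariski
closure of $Y$ in $X$. We have shown that the affine Hilbert function of the
generic fiber of $Y'\to U$ is $O(e^N)$. So $\dim Y'\leq N+1$. The variety $Y'$
is irreducible, hence irreducible as an analytic space, and it contains the
closed analytic subset $Y$ of dimension $N+1$. Therefore $Y=Y'$.

{\bf Step 3.} The image in $U$ of the singular locus of $Y$ is constructible
and misses a neighbourhood of $\pm I$. So it is finite, and we remove it from
$U$. Now $\Psi\colon\tilde Z|_U\to Y$ is a proper local biholomorphism of
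connected manifolds. It has degree 1, as one sees over $I$. This proves (i)
and (ii).
\end{pf}

\subsection{The Hodge structure of the base}

The next argument is the one used for Deligne's theorem of the fixed part
\cite{De}.

\begin{theorem}\label{tate}
$H^{p,q}(P)=0$ for $p\neq q$.
\end{theorem}

\begin{pf}
As a smooth manifold, $Y=\tilde M\times U$, and $U$ is connected. So the two
restriction maps
\[ H^k(Y,\C)\to H^k(Y_{\pm I},\C)=H^k(\tilde M,\C) \]
coincide and are surjective. Both are morphisms of mixed Hodge structures, and
such morphisms are strict for the Hodge filtration \cite{De}. Hence $Y_I$ and
$Y_{-I}$ induce the same Hodge filtration $F$ on $H^k(\tilde M,\C)$. These two
varieties are complex conjugate, so their Hodge filtrations are complex
conjugate as well. Thus $F^p=\bar{F^p}$ for all $p$.

Let $k\leq N-1$. By \eqref{gysin}, $H^k(Y_I)$ is pure of weight $k$, and is
isomorphic to the primitive part of $H^k(P)$. For $p+q=k$, its component
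$H^{p,q}=F^p\cap\bar{F^q}=F^p\cap F^q$ equals $H^{q,p}$. If $p\neq q$, these
two components meet only in zero, so both vanish. The Lefschetz decomposition
finishes the proof.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the structure and vanishing theorems}
\label{sec-final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{pf}[Proof of Theorem \ref{structure}]
Condition (a) implies (c), by \eqref{c1zero} and Theorems \ref{shell},
\ref{fano} and \ref{tate}. Every linear Hopf manifold is LCK with potential
\cite{OV2}, hence so are its submanifolds. So (c) implies (b). For the same
reason, Theorem \ref{algebraic} (ii) gives (b) for all $\zeta\in U$. Finally,
(b) implies (a) by Claim \ref{potential}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
We use the description (c) of Theorem \ref{structure}; here $\dim P=2n-1$.

(ii) By Serre duality it is enough to consider $p\leq n$. All cohomology of $P$
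is of type $(j,j)$. The map $\ell\colon H^{2p-2}(P)\to H^{2p}(P)$ is injective
for $p\leq n$ and bijective for $p=n$. By \eqref{euler}, the sheaf
$(\Omega^n)_0$ has no cohomology. For $p<n$, the cohomology of $(\Omega^p)_0$
is concentrated in degree $p$, and by \eqref{gysin} there is a
$\gamma$-equivariant isomorphism
\[ H^p(P,(\Omega^p)_0)\cong H^{2p}(\tilde M,\C). \]
The kernel and the cokernel of $\gamma^*-1$ on this space have the same
dimension $d_p$. Proposition \ref{weights} shows that
$h^{p,p}=h^{p,p+1}=d_p$ for $p<n$, and that the other $h^{p,q}$ with $p\leq n$
vanish. By \eqref{gysin}, $\tilde M$ has no complex cohomology in odd degrees
up to $2n-1$. So the Wang sequence of the covering $\tilde M\to M$ gives
$b_{2p}(M)=b_{2p+1}(M)=d_p$ for $p<n$. Finally $d_0=1$, and $b_{2n}(M)=0$
because $h^{p,q}=0$ whenever $p+q=2n$.

(i) Let $s\neq0$ be a holomorphic section of $(\Omega^1_M)^{\otimes k}$. By
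Proposition \ref{weights} it has weight 0. By \eqref{euler}, the sheaf of
weight 0 tensors has a filtration with quotients $(\Omega^1_P)^{\otimes j}$.
The quotient with $j=0$ occurs once, and the projection to it is
$s\mapsto s(\xi,\dots,\xi)$. By \cite{EK}, $P$ has a K\"ahler metric of positive
Ricci curvature, so Bochner's formula gives $H^0(P,(\Omega^1_P)^{\otimes j})=0$
for $j>0$. Hence $s(\xi,\dots,\xi)\neq0$. Then $s(\cdot,\xi,\dots,\xi)$ is a
non-zero holomorphic 1-form on $M$, contrary to (ii).

(iii) The covering $\tilde M$ retracts onto the compact Sasakian manifold
$\{r=1\}$, whose basic first Chern class is positive. Such a manifold has a
metric of positive Ricci curvature \cite{BGN}. By Myers' theorem
$\pi_1(\tilde M)$ is finite, and this group is the kernel of
$\pi_1(M)\to\Z$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix. Counterexamples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

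{\bf The Levi form must be definite.} Write $n=n_1+n_2$ with $n_i\geq1$. Let
$M$ be the product of the Hopf manifolds
$(\HH^{n_i}\setminus0)/\langle2\rangle$. The function
$\psi=\log|x_1|+\log|x_2|$ is a submersion $M\to\R/(\log2)\Z$ with connected
fibers. The form $\sqrt{-1}\,\del\bar\del\psi$ is semipositive. Its kernel is
spanned by the two Euler fields, and meets $\ker\del\psi$ in a line. So a fiber
of $\psi$ does not separate $M$, and its Levi form is semipositive with exactly
one zero eigenvalue. Nevertheless $b_1(M)=2$ and $h^{0,2}=1$.

\medskip

{\bf The hypercomplex structure is needed.} Let $V\subset\C^5$ be the cone over
a smooth cubic threefold $P$, and let $\gamma=\frac12\operatorname{Id}$. The
cone quotient $M$ is a Vaisman fourfold with $c_1(M)=0$ and Fano base. Since
$H^{2,1}(P)\neq0$, Proposition \ref{weights} and \eqref{euler} give
$h^{2,1}(M)\neq0$. So Theorem \ref{main} (ii) does not follow from the Fano
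property. It also follows that this complex manifold underlies no hypercomplex
structure.

\medskip

{\bf Other LCK manifolds.} The standard LCK manifolds without potential are
blow-ups, Kato manifolds, and Oeljeklaus--Toma manifolds with one complex
place \cite{OT}. None of them violates the conclusion of Theorem \ref{main}
while being hypercomplex. A non-trivial blow-up along a submanifold has
$c_1\neq0$, so it is not hypercomplex. A Kato manifold contains a global
spherical shell, so Theorem \ref{main} covers it. An Oeljeklaus--Toma manifold
of this type is a quotient of
$\{\operatorname{Im}z_1>0,\dots,\operatorname{Im}z_{N-1}>0\}\subset\C^N$. Put
$\psi=-\sum_{i<N}\log\operatorname{Im}z_i$. Then $d\psi$, and $e^\psi$ times
the Euclidean volume form, descend to the quotient. By Proposition
\ref{obstruction}, it is not hypercomplex.

\end{document}
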